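\documentclass{article}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill$\Box$\par\medskip}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\id}{\mathbf{id}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{\bf Subproduct systems, group representations and the undecidability of the dilation problem for completely positive semigroups}
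\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\theta_1,\theta_2,\theta_3$ be commuting unital completely positive maps on $M_N(\mb{C})$. They have an \emph{$e$-dilation} if $M_N(\mb{C})$ is a corner $p\cR p$ of a von Neumann algebra $\cR$ carrying commuting normal $*$-endomorphisms $\alpha_i$ such that
\[
\theta_i(pbp)=p\alpha_i(b)p ,\qquad b\in\cR .
\]
One or two maps can always be dilated, and three sometimes cannot. We determine how complicated it is to tell which triples can. The central results are the following.
\begin{enumerate}
\item For a certain fixed $N$, no algorithm decides whether a triple with rational entries has a dilation. The same holds for minimal dilations, for CP$_0$-semigroups over $\Rp^3$, and for the problem of embedding a subproduct system in a product system.
\item The subsets of a torus on which a rational polynomial family of triples can be dilated are precisely the effectively closed sets.
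\item If real coefficients are allowed, every closed subset of the circle arises in this way, with $N$ independent of the set.
\end{enumerate}
The proofs rest on a subproduct system, vanishing above degree two, whose dilations encode unitary representations of a given finitely presented group. The same system gives a semigroup with a weak dilation but no strong dilation, answering a question of Shalit and Skeide.
\end{abstract}

\section*{Introduction}

\subsection*{Motivation: which $cp$-semigroups can be dilated?}

Let $\Theta=\{\Theta_s\}_{s\in\cS}$ be a semigroup of contractive, normal, completely positive maps on a von Neumann algebra. The dilation problem asks whether $\Theta$ is the compression of a semigroup of $*$-endomorphisms to a corner. For $\cS=\mb{N}$ and $\cS=\Rp$ the answer is yes; this is Bhat's Theorem (see \cite{Bhat96,Arv03}). For $\cS=\mb{N}^2$ the answer is again yes, by Bhat \cite{Bhat98} and Solel \cite{Solel}. Shalit \cite{Thesis} obtained dilations over $\Rp^2$ under a strong commutativity assumption.

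For general $\cS$, Shalit and Solel (\cite{ShalitSolel}, \cite[Chapter 10]{Thesis}) attached to $\Theta$ a subproduct system. When $\Theta$ is unital, an embedding of this system in a product system yields a dilation, and a minimal dilation yields such an embedding. They found a system over $\mb{N}^3$ with no embedding, and asked when an embedding exists \cite[Section 10.2]{Thesis}. Shalit and Skeide found three commuting unital maps with no minimal dilation \cite{SS11}. Later they characterized full dilations by embeddability, and found unital semigroups with no dilation of any kind \cite{SS23}.

The counterexamples of Shalit and Solel rest on short computations: Parrott's example in one case, and a failure of associativity in degree $(1,1,1)$ in the other. One may therefore hope that, for maps on a matrix algebra, finitely many conditions of this sort decide the matter. Our first theorem shows that there is no criterion which can be checked in finite time. We call a linear map on $M_N(\mb{C})$ \emph{rational} if its matrix, in the basis of matrix units, has rational entries.

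\begin{maintheorem}\label{thm:A}
There is an $N$ for which each of the following problems is undecidable.
\begin{enumerate}
\item Given three commuting, rational, unital CP maps on $M_N(\mb{C})$, do they have an $e$-dilation? Do they have one acting on some $B(K)$? Do they have a minimal one?
\item Given a CP$_0$-semigroup over $\Rp^3$ on $M_N(\mb{C})$ with rational generators, does it have an E$_0$-dilation?
\item Given a subproduct system over $\mb{N}^3$ with rational product maps and $\sum_n\dim X(n)=N$, is it a subsystem of a product system?
\end{enumerate}
\end{maintheorem}

This follows from a complete description of the sets that the dilation problem can cut out. A compact subset of $\mb{R}^D$ is \emph{effectively closed} if its complement is the union of a recursively enumerable family of open rational balls (balls with rational center and radius). We regard the torus $\mb{T}^d$ as a subset of $\mb{R}^{2d}$, and polynomials on $\mb{T}^d$ are polynomials in these real coordinates. The \emph{dilation locus} of a family of triples $\theta^\zeta=(\theta_1^\zeta,\theta_2^\zeta,\theta_3^\zeta)$ is the set of $\zeta$ for which $\theta^\zeta$ has an $e$-dilation.

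\begin{maintheorem}\label{thm:B}
For $C\subseteq\mb{T}^d$ the following are equivalent.
\begin{enumerate}
\item $C$ is effectively closed.
\item $C$ is the dilation locus of a family $\{\theta^\zeta\}_{\zeta\in\mb{T}^d}$ of commuting triples of unital CP maps on some $M_N(\mb{C})$, whose entries are polynomials in $\zeta$ with rational coefficients.
\end{enumerate}
The family can be chosen so that the three maps are idempotent, the first two do not depend on $\zeta$, and the third has degree at most two in $\zeta$.
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
There is an $N$ such that every closed subset of $\mb{T}$ is the dilation locus of a family of commuting triples of unital CP maps on $M_N(\mb{C})$, whose entries are real polynomials of degree at most two.
\end{maintheorem}

In particular, the dilatable triples on this matrix algebra do not form a semialgebraic set. All three theorems hold for any number $k\geq3$ of parameters: adding identity maps to a triple does not affect dilatability, and the proof of the upper bound (Proposition \ref{prop:upper}) does not depend on $k$. We do not estimate $N$, and our method says nothing about $\Rp^2$.

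\subsection*{The role of subproduct systems and groups}

In a product system over $\mb{N}^3$, a vector in the first or second direction can be moved past a vector in the third. After a compression, it therefore acts on the third fiber as a contraction. Relations between the first two directions become relations between these contractions. Such relations are homogeneous, but we show that finitely many of them force the relations of any given finitely presented group on a certain subspace. Conversely, a representation of the group can serve as the third fiber of a product system.

Several ingredients come from earlier work. The shift representation is from \cite[Section 7.3]{Thesis}. Completing a flip by adding generators is the idea behind Solel's theorem \cite{Solel}. The spaces $Z(n)$ of Section \ref{sec:converse} are a scalar version of the superproduct system of Shalit and Skeide, and our passage to continuous time is a version of their exponentiation \cite{SS23}. The connection between embedding problems and word problems goes back to Evans \cite{Evans}. Closest in spirit to Theorem \ref{thm:A} are the undecidability theorems for quantum correlations of Slofstra \cite{Slofstra} and of Fu, Miller and Slofstra \cite{FMS}, which also use embeddings of groups.

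\subsection*{Overview of the paper}

Section \ref{sec:construction} attaches a subproduct system and three CP maps to an extension problem for group representations. Theorem \ref{thm:reduction}, proved in Sections \ref{sec:direct} and \ref{sec:converse}, says that the maps can be dilated exactly when the problem has a solution. Section \ref{sec:groups} produces extension problems which are solvable on a prescribed set of parameters. Theorems \ref{thm:A}--\ref{thm:C} are proved in Section \ref{sec:main}, and Section \ref{sec:weak} treats weak dilations.

\section*{Preliminaries}

Inner products are linear in the first variable, and $\xi\eta^*$ is the operator $h\mapsto\langle h,\eta\rangle\xi$. We write $\mb{N}=\{0,1,\ldots\}$, $e_1,e_2,e_3$ for the basis of $\mb{N}^3$, and $|n|=n_1+n_2+n_3$.

\subsection*{$cp$-semigroups and $e$-dilations}

We use the terminology of \cite{Thesis}. A \emph{CP map} is contractive, normal and completely positive, and a \emph{$cp$-semigroup} is a semigroup of CP maps with $\Theta_0=\id$. An \emph{$e$-dilation} of a $cp$-semigroup $\Theta$ on $\cM$ consists of a von Neumann algebra $\cR$, a projection $p\in\cR$ with $p\cR p=\cM$, and a semigroup $\alpha$ of normal $*$-endomorphisms of $\cR$, such that
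\[
\Theta_s(pbp)=p\alpha_s(b)p ,\qquad b\in\cR,\ s\in\cS .
\]
It is \emph{minimal} if the algebras $\alpha_s(\cM)$ generate $\cR$ and $p$ has central support $1$. A subscript $0$ indicates unital maps. Capital letters, as in CP$_0$-semigroup and E$_0$-dilation, indicate continuity in the point-weak operator topology. A dilation of a commuting triple is a dilation of the semigroup over $\mb{N}^3$ that it generates.

\subsection*{Subproduct systems and product systems}

A \emph{subproduct system} over $\mb{N}^3$ is a family of Hilbert spaces $X(n)$, with $X(0)=\mb{C}$, and an associative family of coisometries $U_{m,n}:X(m)\otimes X(n)\to X(m+n)$, where $U_{0,n}$ and $U_{n,0}$ are scalar multiplication. It is a \emph{product system} if all $U_{m,n}$ are unitary. It is a \emph{subsystem} of $Y$ if $X(n)\subseteq Y(n)$ and $(U^Y_{m,n})^*$ extends $(U^X_{m,n})^*$ for all $m,n$.

Let $Y$ be a product system and put $Y_i=Y(e_i)$. The \emph{flips}
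\[
u_{ij}=U_{e_j,e_i}^*U_{e_i,e_j}:Y_i\otimes Y_j\to Y_j\otimes Y_i ,\qquad i<j,
\]
satisfy the \emph{braid relation}
\[
(I\otimes u_{12})(u_{13}\otimes I)(I\otimes u_{23})=(u_{23}\otimes I)(I\otimes u_{13})(u_{12}\otimes I)
\]
on $Y_1\otimes Y_2\otimes Y_3$. Conversely, any three Hilbert spaces with unitaries $u_{ij}$ satisfying this relation come from a product system (Fowler and Sims \cite[Section 2]{FowlerSims}).

\subsection*{Two theorems from logic}

\emph{Higman's Theorem} \cite{Higman} states that a finitely generated group with a recursively enumerable set of defining relations embeds in a finitely presented group. \emph{Tarski's Theorem} \cite{Tarski} states that the first order theory of the ordered field $\mb{R}$ is decidable. In particular, an algorithm decides whether a finite system of polynomial equations and inequalities with rational coefficients has a real solution.

\section{The subproduct system of an extension problem}\label{sec:construction}

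\begin{definition}\label{def:problem}
An \emph{extension problem} consists of the following data.
\begin{enumerate}
\item A group $G$ and a finite subset $\Sigma=\Sigma^{-1}$ containing $1$, such that $G$ is presented by the generators $\Sigma$ and those relations $gh=k$ $(g,h,k\in\Sigma)$ which hold in $G$.
\item A finite dimensional Hilbert space $E$ and, for each $g\in\Sigma$, a subspace $D_g\subseteq E$ and an isometry $v_g:D_g\to E$, with $D_1=E$ and $v_1=I$.
\end{enumerate}
A \emph{solution} is a unitary representation $\rho$ of $G$, on a Hilbert space containing $E$, such that $\rho(g)|_{D_g}=v_g$ for all $g\in\Sigma$.
\end{definition}

Every finite subset of a finitely presented group lies in such a $\Sigma$. Indeed, write its elements as words in the generators. Take for $\Sigma$ the unit, the generators, all initial segments of these words and of the relators, and the inverses of all these.

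Fix an extension problem. List the pairs $(g,h)\in\Sigma^2$ with $gh\in\Sigma$ as $(g_r,h_r)$, $r=2,\ldots,L$. Introduce two disjoint alphabets
\[
A=\{s_0,\ldots,s_L\}\cup\{a_g:g\in\Sigma\},\qquad B=\{t,t'\}\cup\{b_g:g\in\Sigma\}.
\]
Each letter has a \emph{label} in $G$: $\ell(a_g)=\ell(b_g)=g$, and all other letters have label $1$. A \emph{square} is a pair of words $ab\sim b'a'$, with $a,a'\in A$ and $b,b'\in B$, from the following list:
\begin{align}
& s_{r+1}t\sim ts_r \quad (0\leq r<L), \qquad s_0t\sim t's_0, \label{eq:sq1}\\
& a_gt'\sim b_gs_1,\qquad a_gt\sim ta_g,\qquad s_0b_g\sim b_gs_0 \quad (g\in\Sigma), \label{eq:sq2}\\
& a_{g_r}b_{h_r}\sim b_{g_rh_r}s_r\quad (2\leq r\leq L). \label{eq:sq3}
\end{align}
No word occurs twice in this list, and $\ell(a)\ell(b)=\ell(b')\ell(a')$ for every square.

For each letter $x$ we define an isometry $v_x:D_x\to E$. For $x\in\{s_0,t\}$ it is the identity of $E$. For $x=a_g$ it is $v_g:D_g\to E$. For all other letters $D_x=\{0\}$.

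We now define a subproduct system $X$. The spaces $X(e_1)$, $X(e_2)$ and $X(e_1+e_2)$ have as orthonormal bases $A$, $B$ and the set of squares, respectively. Further,
\[
X(0)=\mb{C},\quad X(e_3)=E,\quad X(e_1+e_3)=\bigoplus_{x\in A}D_x,\quad X(e_2+e_3)=\bigoplus_{x\in B}D_x ,
\]
and all other fibers are $\{0\}$. Write $[x,z]$ for the vector $z$ in the summand $D_x$. For a square $\chi=(ab\sim b'a')$, and for $i=1,2$, put
\begin{align*}
U_{e_1,e_2}^*\chi&=a\otimes b, & U_{e_2,e_1}^*\chi&=b'\otimes a',\\
U_{e_i,e_3}^*[x,z]&=x\otimes z, & U_{e_3,e_i}^*[x,z]&=v_xz\otimes x .
\end{align*}
These maps are isometries. The remaining products of nonzero degrees take values in $\{0\}$. Associativity holds because every product of three elements of nonzero degree vanishes.

Let $H=\bigoplus_nX(n)$, a finite dimensional space, and let $\Omega=1\in X(0)$. For $x\in X(m)$ let $S(x)\in B(H)$ be the shift, $S(x)y=U_{m,n}(x\otimes y)$ for $y\in X(n)$. Put
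\[
\psi_n(a)=\sum_xS(x)aS(x)^*,\qquad a\in B(H),
\]
where $x$ runs through an orthonormal basis of $X(n)$. Since the $U_{m,n}$ are coisometries, $\psi_m\psi_n=\psi_{m+n}$. Let $Q_i$ be the projection onto $\bigoplus_{n_i=0}X(n)$, so that $\psi_{e_i}(I)=I-Q_i$. Define
\begin{equation}\label{eq:theta}
\theta_i(a)=\psi_{e_i}(a)+Q_iaQ_i ,\qquad i=1,2,3.
\end{equation}
These are unital CP maps. They commute, because $Q_i$ commutes with $Q_j$ and with $S(X(e_j))$ for $j\neq i$. They are idempotent, because $S(x)Q_i=S(x)$ and $Q_iS(x)=0=S(x)S(x')$ for $x,x'\in X(e_i)$. We also consider the CP$_0$-semigroup
\begin{equation}\label{eq:Theta}
\Theta_\tau=\exp\Big(\sum_i\tau_i(\theta_i-\id)\Big)=\prod_i\big(e^{-\tau_i}\id+(1-e^{-\tau_i})\theta_i\big),\qquad\tau\in\Rp^3 .
\end{equation}

\begin{theorem}\label{thm:reduction}
The following are equivalent.
\begin{enumerate}
\item The extension problem has a solution.
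\item $X$ is a subsystem of a product system.
\item $(\theta_1,\theta_2,\theta_3)$ has an $e$-dilation.
\item $(\theta_1,\theta_2,\theta_3)$ has a minimal $e_0$-dilation on $B(K)$, with $K$ separable.
\item $\Theta$ has an E$_0$-dilation on $B(K)$, with $K$ separable.
\item $\Theta$ has an $e$-dilation.
\end{enumerate}
\end{theorem}

\section{From group representations to dilations}\label{sec:direct}

\begin{proposition}\label{prop:embed}
If the extension problem has a solution, then $X$ is a subsystem of a product system.
\end{proposition}

\begin{proof}
We first complete the list of squares in countably many stages. At each stage, consider the words formed from the letters available when the stage begins.
\begin{itemize}
\item For every word $ab$ which is not yet the left side of a square, add a new letter $b^\sharp$ to $B$, with label $\ell(a)\ell(b)$, and add the square $ab\sim b^\sharp s_0$.
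\item For every word $ba$ which is not yet the right side of a square, add a new letter $a^\sharp$ to $A$, with label $\ell(b)\ell(a)$, and add the square $a^\sharp t\sim ba$.
\end{itemize}
No word is ever used twice. In the limit we obtain countable alphabets $A_\infty$ and $B_\infty$, and the squares define a bijection $A_\infty\times B_\infty\to B_\infty\times A_\infty$ which preserves the product of the labels.

Let $\rho$ be a solution. Put $Y_1=\ell^2(A_\infty)$, $Y_2=\ell^2(B_\infty)$, and let $Y_3$ be the closed span of $\rho(G)E$. Define unitaries by
\[
u_{12}(a\otimes b)=b'\otimes a' \quad (ab\sim b'a'),\qquad u_{i3}(x\otimes z)=\rho(\ell(x))z\otimes x ,
\]
where $x$ is a letter and $z\in Y_3$. The two sides of the braid relation take $a\otimes b\otimes z$ to
\[
\rho(\ell(a)\ell(b))z\otimes b'\otimes a'\quad\text{and}\quad\rho(\ell(b')\ell(a'))z\otimes b'\otimes a' ,
\]
and these are equal. Let $Y$ be the resulting product system. Since $\rho(\ell(x))$ extends $v_x$, we have
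\begin{equation}\label{eq:compatible}
u_{ij}U_{e_i,e_j}^*=U_{e_j,e_i}^*\quad\text{on } X(e_i+e_j),\qquad i<j .
\end{equation}
Embed $X(e_i+e_j)$ in $Y(e_i+e_j)\cong Y_i\otimes Y_j$ by $U_{e_i,e_j}^*$. All other fibers $X(n)$ with $|n|\geq2$ vanish, so (\ref{eq:compatible}) says that $X$ is a subsystem of $Y$.
\end{proof}

\begin{proposition}\label{prop:dilate}
If $X$ is a subsystem of a product system $Y$, then $(\theta_1,\theta_2,\theta_3)$ has an $e_0$-dilation on some $B(K)$. If $Y$ is the system constructed in Proposition \ref{prop:embed}, then the dilation is minimal and $K$ is separable.
\end{proposition}

\begin{proof}
\step{Step 1: The endomorphisms.}
Put $\widetilde Y_i=Y_i\oplus\mb{C}\omega_i$, with $\omega_i$ a unit vector. Extend the flips of $Y$ by $u_{ij}(\omega_i\otimes y)=y\otimes\omega_i$ and $u_{ij}(x\otimes\omega_j)=\omega_j\otimes x$. The braid relation persists: on a tensor with a factor $\omega_i$, both sides apply the same flip to the other two factors. We obtain a product system $\widetilde Y$ having $X$ as a subsystem, and we write its product as juxtaposition. Note that $\omega_i$ commutes with $\widetilde Y_j$ for $j\neq i$.

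Let $K$ be the inductive limit of the spaces $\widetilde Y(n)$ under the isometries $y\mapsto y\omega_i$. Left multiplication by $y\in\widetilde Y(n)$ defines an operator $V(y)$ on $K$. We have $V(y)V(y')=V(yy')$, and $y\otimes k\mapsto V(y)k$ is a unitary from $\widetilde Y(n)\otimes K$ onto $K$. Therefore the formula
\[
\alpha_n(b)=\sum_yV(y)bV(y)^*,
\]
with $y$ running through an orthonormal basis of $\widetilde Y(n)$, defines a semigroup of unital normal $*$-endomorphisms of $B(K)$.

\step{Step 2: The compression.}
Regard $X(n)$ as a subspace of $K$, and let $\xi\in X(n)$. If $n_i=0$, then $\xi=\xi\omega_i=V(\omega_i)\xi$ in $K$. If $n_i=1$, then $\xi$ is the product of the tensor $U^*_{e_i,n-e_i}\xi\in X(e_i)\otimes X(n-e_i)$, so $\xi\perp V(\omega_i)K$. Hence the spaces $X(n)$ are mutually orthogonal in $K$, and $H\subseteq K$. The same two observations give
\[
V(\omega_i)^*|_H=Q_i,\qquad V(x)^*|_H=S(x)^*,\qquad V(y)^*|_H=0
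\]
for $x\in X(e_i)$ and $y\in Y_i\ominus X(e_i)$. Thus $P_H\alpha_{e_i}(b)P_H=\theta_i(P_HbP_H)$ for all $b\in B(K)$. Iterating, we see that $\alpha$ is a dilation.

\step{Step 3: Minimality.}
Let $Y$ be as in Proposition \ref{prop:embed}; then $K$ is separable. Let $\cR$ be the von Neumann algebra generated by the $\alpha_n(B(H))$, and put $K_0=\{k\in K:k\Omega^*\in\cR\}$. This is a closed $\cR$-invariant subspace. It contains $H$, and it contains each $\omega_i$, which equals $\Omega$ in $K$. For $x\in\widetilde Y(m)$ and $y\in\widetilde Y(n)$ we have
\[
\alpha_m(y\Omega^*)x=xy,\qquad \alpha_m(\Omega y^*)(xy)=\|y\|^2x .
\]
So if $0\neq y\in K_0$, then $x\in K_0$ if and only if $xy\in K_0$.

The identities $b^\sharp s_0=ab$ and $a^\sharp t=ba$ now show, by induction on the stage, that all letters lie in $K_0$. The identity $(\rho(g)z)a_g=a_gz$ shows that $K_0\cap Y_3$ is invariant under $\rho(\Sigma)$, whence $Y_3\subseteq K_0$. Taking products gives $K_0=K$. Thus $\cR=B(K)$, and the dilation is minimal.
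\end{proof}

\begin{proposition}\label{prop:continuous}
If $(\theta_1,\theta_2,\theta_3)$ has an $e_0$-dilation $\alpha$ on $B(K)$, with $K$ separable, then $\Theta$ has an E$_0$-dilation on $B(\Gamma\otimes K)$ for a separable Hilbert space $\Gamma$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the $L^2$ space of three independent Poisson processes of rate one on $(0,\infty)$. Let $\Gamma_\tau$ be the $L^2$ space obtained by observing the $i$th process only on $(0,\tau_i]$. Since the increments are stationary and independent, there are associative identifications $\Gamma=\Gamma_\tau\otimes\Gamma$ and $\Gamma_{\tau+\tau'}=\Gamma_\tau\otimes\Gamma_{\tau'}$, under which $1=1\otimes1$. Let $P_n^\tau\in B(\Gamma_\tau)$ be the indicator of the event that the $i$th process has $n_i$ points, $i=1,2,3$. Put $\bar\alpha_n=\id\otimes\alpha_n$ on $B(\Gamma\otimes K)$, and define unital normal $*$-endomorphisms
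\[
\beta_\tau(b)=\sum_nP_n^\tau\otimes\bar\alpha_n(b)\in B(\Gamma_\tau\otimes\Gamma\otimes K)=B(\Gamma\otimes K).
\]
From $P_n^{\tau+\tau'}=\sum_{l+m=n}P_l^\tau\otimes P_m^{\tau'}$ we get $\beta_\tau\beta_{\tau'}=\beta_{\tau+\tau'}$. If $p$ is the projection onto $1\otimes H$, then
\[
p\beta_\tau(b)p=\sum_n\Big(\prod_ie^{-\tau_i}\frac{\tau_i^{n_i}}{n_i!}\Big)\theta_1^{n_1}\theta_2^{n_2}\theta_3^{n_3}(pbp)=\Theta_\tau(pbp).
\]

It remains to check continuity. The map $b\mapsto I_{\Gamma_\tau}\otimes b$ is a composition of three ampliations of CCR flows \cite{Arv03}. Their preduals are strongly continuous contraction semigroups, so this map is point-weakly continuous in $\tau$. The projections $P_n^\tau\otimes I$ are strongly continuous in $\tau$. Thus each term of $\beta_\tau(b)$ is weakly continuous. For $\tau\leq\tau^0$, the terms with $|n|>r$ are supported on the event that the processes have more than $r$ points by time $\tau^0$. These events decrease to a null set, so the series converges weakly, uniformly for $\tau\leq\tau^0$.
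\end{proof}

\section{From dilations to group representations}\label{sec:converse}

An arbitrary dilation need not supply a product system, so we work directly in the dilating algebra. The following formulation covers the three semigroups that we need.

\begin{proposition}\label{prop:obstruction}
Let $c>0$ and $\kappa,\kappa'\geq0$, and put
\[
\varphi_i(a)=c^2\psi_{e_i}(a)+\kappa Q_iaQ_i+\kappa'a .
\]
Suppose that there are a C$^*$-algebra $\cR$, a semigroup $\{\alpha_n\}_{n\in\mb{N}^3}$ of $*$-endomorphisms of $\cR$, and a projection $p\in\cR$ with $p\cR p=B(H)$, such that $p\alpha_{e_i}(b)p=\varphi_i(pbp)$ for all $b\in\cR$ and all $i$. Then the extension problem has a solution.
\end{proposition}

\begin{proof}
\step{Step 1: The spaces $Z(n)$.}
The projection $o=\Omega\Omega^*$ satisfies $o\cR o=\mb{C}o$. Hence $Z(n)=\alpha_n(o)\cR o$ is a Hilbert space, with inner product given by $y^*x=\langle x,y\rangle o$. For $x\in Z(m)$ and $y\in Z(n)$ put
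\[
x\cdot y=\alpha_m(y)x\in Z(m+n).
\]
For another such pair $x',y'$ we have
\[
(x'\cdot y')^*(x\cdot y)=x'^*\alpha_m(y'^*y)x=\langle x,x'\rangle\langle y,y'\rangle o .
\]
So $x\otimes y\mapsto x\cdot y$ is an isometry.

\step{Step 2: The action on $Z(e_3)$.}
For a unit vector $x\in Z(m)$ define a linear contraction $\pi(x)$ on $Z(e_3)$ by
\[
\pi(x)z=\alpha_{e_3}(x)^*\alpha_m(z)x .
\]
For unit vectors $x\in Z(m)$ and $y\in Z(n)$ we have
\begin{align}
\pi(x)\pi(y)z&=\alpha_{e_3}(x)^*\,\alpha_m\big(\alpha_{e_3}(y)^*\alpha_n(z)y\big)\,x \notag\\
&=\alpha_{e_3}\big(\alpha_m(y)x\big)^*\alpha_{m+n}(z)\,\alpha_m(y)x=\pi(x\cdot y)z. \label{eq:mult}
\end{align}
Moreover, for $z,z'\in Z(e_3)$,
\begin{equation}\label{eq:move}
x\cdot z=z'\cdot x\quad\Longrightarrow\quad\pi(x)z=\alpha_{e_3}(x^*x)z'=z' .
\end{equation}

\step{Step 3: $X$ sits inside $Z$.}
Let $i\neq j$. We have $\varphi_i(o)=c^2P_{X(e_i)}+(\kappa+\kappa')o$. Also, $\varphi_i\varphi_j(o)$ is the sum of $c^4P_{X(e_i+e_j)}$ and an operator supported on $X(0)\oplus X(e_i)\oplus X(e_j)$. Therefore, for $n=e_i$ or $n=e_i+e_j$, the formula
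\[
\hat\xi=c^{-|n|}\alpha_n(o)\,\xi\Omega^*,\qquad\xi\in X(n),
\]
defines an isometry from $X(n)$ into $Z(n)$.

Let $x\in X(e_i)$, $y\in X(e_j)$ and $\chi\in X(e_i+e_j)$. Then
\[
p\hat yp=c^{-1}\varphi_j(o)\,y\Omega^*=c\,y\Omega^*,\qquad \varphi_i(y\Omega^*)x=c^2S(x)y,
\]
where the second identity uses $x\perp\Omega$. Since $\alpha_{e_j}(o)\hat yo=\hat y$, we get
\begin{align*}
\hat\chi^*(\hat x\cdot\hat y)&=c^{-3}\,(\Omega\chi^*)\,\alpha_{e_i}(\hat y)\,(x\Omega^*)\\
&=c^{-3}\langle\varphi_i(p\hat yp)x,\chi\rangle o=\langle U_{e_i,e_j}(x\otimes y),\chi\rangle o .
\end{align*}
Thus the isometry $J_{ij}:x\otimes y\mapsto\hat x\cdot\hat y$ satisfies $\langle J_{ij}U_{e_i,e_j}^*\chi,\hat\chi\rangle=\|\chi\|^2$. Both vectors in this inner product have norm $\|\chi\|$, so they are equal. The same holds with $i$ and $j$ interchanged, and hence
\[
J_{ij}U_{e_i,e_j}^*\chi=\hat\chi=J_{ji}U_{e_j,e_i}^*\chi .
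\]
In other words, $\hat a\cdot\hat b=\hat b'\cdot\hat a'$ for every square, and $\hat x\cdot\hat z=\widehat{v_xz}\cdot\hat x$ for every letter $x$ and every $z\in D_x$.

Identify $E$ with its image in $Z(e_3)$, and write $\pi(x)$ for $\pi(\hat x)$. By (\ref{eq:mult}) and (\ref{eq:move}),
\begin{equation}\label{eq:relations}
\pi(a)\pi(b)=\pi(b')\pi(a')\quad(ab\sim b'a'),\qquad\pi(x)|_{D_x}=v_x .
\end{equation}

\step{Step 4: The group relations.}
Let
\[
F=\{z\in Z(e_3):\pi(s_0)z=z=\pi(t)z\}.
\]
By (\ref{eq:relations}), $E\subseteq F$. Fix $z\in F$. The squares (\ref{eq:sq1}) give $\pi(s_{r+1})z=\pi(t)\pi(s_r)z$ and $\pi(t')z=\pi(s_0)\pi(t)z$. So $z$ is fixed by $\pi(t')$ and, inductively, by every $\pi(s_r)$.

The first square in (\ref{eq:sq2}) now gives $\pi(a_g)z=\pi(b_g)z$. By the second square this vector is fixed by $\pi(t)$, and by the third it is fixed by $\pi(s_0)$. Thus
\[
\rho(g):=\pi(a_g)|_F=\pi(b_g)|_F
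\]
is a contraction from $F$ into itself. By (\ref{eq:sq3}),
\[
\rho(g_r)\rho(h_r)z=\pi(a_{g_r})\pi(b_{h_r})z=\pi(b_{g_rh_r})\pi(s_r)z=\rho(g_rh_r)z .
\]
So $\rho(g)\rho(h)=\rho(gh)$ whenever $g,h,gh\in\Sigma$.

In particular, $\rho(1)$ is idempotent. Its range $F_0$ is closed, is invariant under every $\rho(g)$, and contains $E$ because $v_1=I$. On $F_0$ the contractions $\rho(g)$ and $\rho(g^{-1})$ are inverse to each other, so they are unitary. They satisfy the defining relations of $G$, and $\rho(g)$ extends $v_g$ by (\ref{eq:relations}). This is a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Propositions \ref{prop:embed} and \ref{prop:dilate} give $1\Rightarrow2\Rightarrow3$ and $1\Rightarrow4$. Proposition \ref{prop:continuous} gives $4\Rightarrow5$, and $5\Rightarrow6$ is trivial. Proposition \ref{prop:obstruction} with $c=\kappa=1$ and $\kappa'=0$ gives $3\Rightarrow1$. For $6\Rightarrow1$, restrict the dilation to $\mb{N}^3$. By (\ref{eq:Theta}), Proposition \ref{prop:obstruction} applies with $c^2=\kappa=1-e^{-1}$ and $\kappa'=e^{-1}$.
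\end{proof}

\section{Extension problems with a prescribed set of solutions}\label{sec:groups}

Fix $d\geq1$ and nonzero rational numbers $c_1,\ldots,c_d$ with $\sum c_k^2=1$. Let $E_0=(\mb{C}^2)^d$ and $E=E_0\oplus\mb{C}\eta$, where $\eta$ is a unit vector, and put $\xi=\bigoplus_k(c_k,0)\in E_0$. For $\zeta\in\mb{T}^d$ define an operator on $E_0$ by
\[
R(\zeta)=\bigoplus_{k=1}^d\begin{pmatrix}\Re\zeta_k&-\Im\zeta_k\\ \Im\zeta_k&\Re\zeta_k\end{pmatrix}.
\]
On any larger space, $R(\zeta)$ will act as the identity on $E_0^\perp$. Then $R$ is a representation of $\mb{T}^d$, and
\begin{equation}\label{eq:h}
\langle R(\zeta)\xi,\xi\rangle=\sum_kc_k^2\Re\zeta_k=-1+\tfrac12\sum_kc_k^2|1+\zeta_k|^2 .
\end{equation}
Let $\lambda=(3+4i)/5$. It is not an algebraic integer, hence not a root of unity. For $m\in\mb{N}^d$ write $\lambda^m=(\lambda^{m_1},\ldots,\lambda^{m_d})$. These points are dense in $\mb{T}^d$.

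\begin{proposition}\label{prop:groups}
Let $C\subseteq\mb{T}^d$ be effectively closed. There is a family of extension problems, indexed by $\zeta\in\mb{T}^d$, which have a solution exactly when $\zeta\in C$. One of the isometries $v_g$ is $R(\zeta):E\to E$, and all the other data are independent of $\zeta$. The spaces $D_g$ have rational orthonormal bases, in which the other isometries have rational matrices.
\end{proposition}

\begin{proof}
\step{Step 1: A base of open sets.}
Let $j\mapsto(m(j),n(j))$ be a computable bijection from $\mb{N}$ onto $\mb{N}^d\times\{3,5,7,\ldots\}$, and put
\[
O_j=\big\{\zeta\in\mb{T}^d:\langle R(\lambda^{m(j)}\zeta)\xi,\xi\rangle<-\cos(\pi/n(j))\big\}.
\]
By (\ref{eq:h}), $O_j$ is a ball for a fixed metric on $\mb{T}^d$. Its center is $-\lambda^{-m(j)}$, and its radius depends only on $n(j)$ and tends to $0$ as $n(j)\to\infty$. So the $O_j$ form a base for the topology.

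Fix a recursive enumeration of rational balls whose union is $\mb{R}^{2d}\setminus C$. Let $J$ be the set of $j$ such that $O_j$ is contained in one of these balls. Since $\cos(\pi/n)$ is algebraic, each such containment is decidable by Tarski's Theorem. Thus $J$ is recursively enumerable, and
\[
C=\mb{T}^d\setminus\bigcup_{j\in J}O_j .
\]

\step{Step 2: The group and the isometries.}
In the free group on $\gamma_0,\ldots,\gamma_d,f,\sigma,w$, put
\[
y_j=\gamma_0\,\gamma_1^{m(j)_1}\cdots\gamma_d^{m(j)_d}\,\sigma^{-j}f\sigma^j .
\]
Let $G_0$ be the quotient by the relations
\begin{equation}\label{eq:G0}
y_j^{n(j)}w=wy_j^{n(j)},\qquad j\in J .
\end{equation}
Passing to the abelianization shows that the generators are distinct and nontrivial in $G_0$. By Higman's Theorem, $G_0$ is a subgroup of a finitely presented group $G$. Choose $\Sigma\subseteq G$ as in Definition \ref{def:problem}, containing these generators, and prescribe the following isometries.
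\begin{itemize}
\item On $E$, let $v_1=I$ and $v_{\gamma_0}=R(\zeta)$. For $1\leq k\leq d$, let $v_{\gamma_k}=R(1,\ldots,\lambda,\ldots,1)$ on $E$, with $\lambda$ in the $k$th place.
\item On $\mathrm{span}\{\xi,\eta\}$, let $v_f$ and $v_\sigma$ be the identity, and let $v_w$ interchange $\xi$ and $\eta$.
\item For all other $g\in\Sigma$, let $D_g=\{0\}$.
\end{itemize}

\step{Step 3: If there is a solution, then $\zeta\in C$.}
Let $\rho$ be a solution and let $j\in J$. Write $m=m(j)$, $n=n(j)$ and $W=\rho(y_j)$. Then $W\eta=\eta$ and $W\xi=R(\lambda^m\zeta)\xi$. By (\ref{eq:G0}),
\[
W^n\xi=W^n\rho(w)\eta=\rho(w)W^n\eta=\xi .
\]
So the spectral measure of $W$ at $\xi$ is carried by the $n$th roots of unity. As $n$ is odd, all of these have real part at least $-\cos(\pi/n)$. Hence the real number $\langle W\xi,\xi\rangle$ is at least $-\cos(\pi/n)$, that is, $\zeta\notin O_j$.

\step{Step 4: If $\zeta\in C$, then there is a solution.}
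Let $H_0=E_0\oplus\mb{C}$, where the extra summand is a new one, and let $H_1=H_0\ominus\mb{C}\xi$. Fix $j\in J$, with $m,n$ as before. The number $\langle R(\lambda^m\zeta)\xi,\xi\rangle$ lies in $[-\cos(\pi/n),1]$. It is therefore a convex combination of the three $n$th roots of unity $1$ and $-e^{\pm i\pi/n}$. Since $\dim H_0\geq3$, there are a unitary $W$ on $H_0$ with $W^n=I$ and a unit vector $\xi'$ such that
\[
\langle W\xi',\xi'\rangle=\langle R(\lambda^m\zeta)\xi,\xi\rangle .
\]
The pairs $(\xi',W\xi')$ and $(\xi,R(\lambda^m\zeta)\xi)$ have the same Gram matrix. Conjugating $W$, we obtain a unitary $W_j$ on $H_0$ with
\[
W_j^n=I,\qquad W_j\xi=R(\lambda^m\zeta)\xi .
\]
Then $R(\lambda^m\zeta)^{-1}W_j$ fixes $\xi$, and so restricts to a unitary $T_j$ on $H_1$. For $j\in\mb{Z}\setminus J$ put $T_j=I$.

Consider the space
\[
\mb{C}\eta\oplus\mb{C}\xi\oplus\big(H_1\otimes\ell^2(\mb{Z})\big).
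\]
After identifying $H_1$ with $H_1\otimes\delta_0$, it contains $H_0$ and $E$. Let $\gamma_0,\ldots,\gamma_d$ and $w$ act by the prescribed isometries, extended by the identity on the complements of their domains. Let $f$ and $\sigma$ fix $\xi$ and $\eta$, and put
\[
f(h\otimes\delta_j)=T_jh\otimes\delta_j,\qquad\sigma(h\otimes\delta_j)=h\otimes\delta_{j+1}.
\]
For $j\in J$, the word $y_j$ fixes $\eta$ and acts on $H_0$ as $W_j$. Thus $y_j^{n(j)}$ is a unitary fixing $\xi$ and $\eta$. It commutes with $w$, because $w$ is the identity on $\{\xi,\eta\}^\perp$.

We have a unitary representation of $G_0$ which extends the prescribed isometries. Induce it to $G$. The restriction of the induced representation to $G_0$ contains the original one, so the induced representation is a solution.
\end{proof}

\section{Dilation loci and undecidability}\label{sec:main}

We first show that the absence of a dilation always has a finite certificate. The proof is a moment problem argument, like the one used for quantum correlations in \cite{NPA}, except that the constraints here are not linear.

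\begin{proposition}\label{prop:upper}
The set $\cD_N$ of commuting triples of unital CP maps on $M_N(\mb{C})$ which have an $e$-dilation is effectively closed.
\end{proposition}

\begin{proof}
Let $\cA$ be the free unital $*$-algebra on symbols $x^n_{ab}$, for $n\in\mb{N}^3$ and $1\leq a,b\leq N$, with $(x^n_{ab})^*=x^n_{ba}$. Let $j_n:M_N(\mb{C})\to\cA$ be the linear map taking the matrix unit $E_{ab}$ to $x^n_{ab}$. Let $\sigma_m$ be the unital endomorphism $x^n_{ab}\mapsto x^{m+n}_{ab}$. Given a triple $\theta$, write $\theta^n=\theta_1^{n_1}\theta_2^{n_2}\theta_3^{n_3}$. For a linear functional $\phi$ on $\cA$, consider the elements
\begin{equation}\label{eq:ideal}
\begin{gathered}
x^m_{ab}x^m_{a'b'}-\delta_{ba'}x^m_{ab'},\qquad
j_m(I)\,x^{m+n}_{ab}\,j_m(I)-j_m(\theta^n(E_{ab})),\\
x^m_{11}\,\sigma_m(w)\,x^m_{11}-\phi(w)\,x^m_{11},
\end{gathered}
\end{equation}
where $m,n\in\mb{N}^3$ and $w$ is any word in the symbols. Call $\phi$ \emph{admissible for $\theta$} if:
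\begin{itemize}
\item $\phi$ is positive, $\phi(1)=\phi(x^0_{11})=1$, and $|\phi(w)|\leq1$ for all words $w$;
\item $\phi(w_1rw_2)=0$ for all words $w_1,w_2$ and all $r$ in (\ref{eq:ideal}).
\end{itemize}
We claim that $\theta\in\cD_N$ if and only if some $\phi$ is admissible for $\theta$.

Given a dilation, let $\Lambda:\cA\to\cR$ be the unital $*$-homomorphism with $\Lambda(x^n_{ab})=\alpha_n(E_{ab})$. Define $\phi$ by $E_{11}\Lambda(\cdot)E_{11}=\phi(\cdot)E_{11}$. Then $\Lambda$ annihilates the elements (\ref{eq:ideal}) with $m=0$. Applying $\alpha_m$ shows that it annihilates all of them, so $\phi$ is admissible.

Conversely, let $\phi$ be admissible. Let $\mathfrak A$ be the enveloping C$^*$-algebra of the quotient of $\cA$ by the $*$-ideal generated by (\ref{eq:ideal}). It exists because the generators become partial isometries. The ideal is invariant under every $\sigma_m$, so $\sigma$ induces a semigroup of endomorphisms of $\mathfrak A$. The GNS representation of $\phi$ shows that $x^0_{11}\neq0$ in $\mathfrak A$, so $j_0$ is an injective $*$-homomorphism. The last family in (\ref{eq:ideal}) gives $x^0_{11}\mathfrak Ax^0_{11}=\mb{C}x^0_{11}$. With $p=j_0(I)$, it follows that $p\mathfrak Ap=j_0(M_N(\mb{C}))$, which we identify with $M_N(\mb{C})$.

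Put $\cR=\mathfrak A^{**}$ and $\alpha_n=\sigma_n^{**}$. Then $p\cR p=M_N(\mb{C})$, and $p\alpha_n(a)p=\theta^n(a)$ for $a\in M_N(\mb{C})$. Taking $a=p$ gives $\alpha_n(p)\geq p$. Therefore $p\alpha_n(b)p=p\alpha_n(pbp)p=\theta^n(pbp)$ for all $b\in\cR$. This proves the claim.

The commuting triples of unital CP maps form a compact semialgebraic set defined over $\mb{Q}$. Admissibility is a computable list of polynomial equations and non-strict inequalities in $\theta$ and the numbers $\phi(w)$, which range over the closed unit disc. By Tychonoff's Theorem, $\cD_N$ is compact. For the same reason, a closed rational ball misses $\cD_N$ if and only if some finite part of the list has no solution with $\theta$ in that ball. By Tarski's Theorem these balls can be enumerated, and their interiors cover the complement of $\cD_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $C$ be effectively closed. Apply the construction of Section \ref{sec:construction} to the family in Proposition \ref{prop:groups}, obtaining $X^\zeta$, $\theta^\zeta$ and $\Theta^\zeta$. The space $H$ does not depend on $\zeta$. The isometries $v_x$ enter the shifts only through
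\[
S(z)x=[x,v_x^*z],\qquad z\in E,\ x\in A\cup B .
\]
Hence $\theta_1^\zeta$ and $\theta_2^\zeta$ are constant and rational, and the entries of $\theta_3^\zeta$ are polynomials of degree at most two with rational coefficients. By Theorem \ref{thm:reduction}, the dilation locus is $C$.

Conversely, the dilation locus of a rational polynomial family is the preimage of $\cD_N$, and so is compact. A closed rational ball misses this locus if and only if the image of its intersection with $\mb{T}^d$ is covered by finitely many of the open balls enumerated in Proposition \ref{prop:upper}. Each such covering is decidable by Tarski's Theorem, so the locus is effectively closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $j\geq1$ let $\zeta_j=(j+i)/(j-i)$. These are distinct rational points of $\mb{T}$ which tend to $1$. Choose, computably, an open rational disc $\Delta_j$ containing $\zeta_j$ and no other $\zeta_l$. Put
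\[
C=\mb{T}\setminus\bigcup\{\Delta_j:\text{the $j$th Turing machine halts}\}.
\]
This set is effectively closed. Let $X^\zeta$, $\theta^\zeta$ and $\Theta^\zeta$ be the families constructed above for this $C$, and let $N=\dim H$.

The families are given by a fixed finite list of rational polynomials. So $X^{\zeta_j}$, $\theta^{\zeta_j}$ and the generators $\theta_i^{\zeta_j}-\id$ of $\Theta^{\zeta_j}$ are rational and can be computed from $j$. By Theorem \ref{thm:reduction}, each question in Theorem \ref{thm:A} has a positive answer for these inputs exactly when the $j$th machine does not halt.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\Delta_1,\Delta_2,\ldots$ now be a computable list of all open rational discs. For $x=(x_j)_{j\geq1}$ with $x_j\in\{0,1\}$, put $\nu(x)=\exp\big(i\sum_j2x_j3^{-j}\big)$. The map $\nu$ is continuous and injective. Consider the compact set
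\[
\cU=\{(\zeta,\nu(x))\in\mb{T}^2:\zeta\notin\Delta_j\text{ whenever }x_j=1\}.
\]
Let $\cU_r\subseteq\cU$ be the part coming from sequences supported in $\{1,\ldots,r\}$. It is an explicit finite union of arcs and points, and every point of $\cU$ lies within $3^{-r}$ of it. So the distance from a rational point to $\cU$ can be computed to any accuracy, and $\cU$ is effectively closed.

Apply Theorem \ref{thm:B} to $\cU$; this fixes $N$ and a family indexed by $\mb{T}^2$. Given a closed set $C\subseteq\mb{T}$, let $x_j=1$ exactly when $\Delta_j\cap C=\emptyset$. The family $\zeta\mapsto\theta^{(\zeta,\nu(x))}$ has dilation locus $C$.
\end{proof}

\begin{remark}
\emph{By Proposition \ref{prop:upper}, the rational triples with no $e$-dilation can be enumerated. So, for the $N$ of Theorem \ref{thm:A}, the existence of an $e$-dilation is a $\Pi^0_1$-complete problem.}
\end{remark}

\begin{remark}
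\emph{Some of the systems $X^{\zeta_j}$ embed in a product system, but in none with finite dimensional fibers. Indeed, for each bound on the dimensions of the $Y_i$, the existence of unitaries satisfying the braid relation and (\ref{eq:compatible}) is decidable. If finite dimensions always sufficed, the machines that do not halt could be enumerated.}
\end{remark}

\section{Weak dilations}\label{sec:weak}

In \cite{SS23} the dilations considered above are called \emph{strong}. A \emph{weak} dilation is only required to satisfy $\Theta_s(a)=p\alpha_s(a)p$ for $a\in p\cR p$. For unital semigroups the two notions coincide, so Theorems \ref{thm:A}--\ref{thm:C} apply to both. Shalit and Skeide ask whether a nonunital semigroup can have a weak dilation and no strong one. Our construction answers this as well.

\begin{theorem}
Take an extension problem with no solution, and let $0<c\leq1/13$. The $cp$-semigroup $\{c^{2|n|}\psi_n\}_{n\in\mb{N}^3}$ on $B(H)$ has a weak dilation on some $B(K)$, and has no strong dilation on any C$^*$-algebra.
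\end{theorem}

\begin{proof}
The second assertion is Proposition \ref{prop:obstruction} with $\kappa=\kappa'=0$. For the first, let $\mathfrak F=\bigoplus_n\mathfrak F(n)$ be the tensor product of three copies of the full Fock space over $H$, with its $\mb{N}^3$-grading and vacuum vector $\Omega_0$. For $f\in\mathfrak F(n)$, let $V(f)$ be the left creation operator, acting on $\mathfrak F\otimes H$ and on direct sums of copies of this space. Summing over an orthonormal basis of $\mathfrak F(n)$, the maps $\alpha_n(b)=\sum_fV(f)bV(f)^*$ form a semigroup of normal $*$-endomorphisms.

Let $M$ be the set of the six degrees $e_i$ and $e_i+e_j$, $i\neq j$. For each $m\in M$ choose any isometric embedding $X(m)\subseteq\mathfrak F(m)$, and define $u_m:H\to\mathfrak F\otimes H$ by
\[
u_mh=\tfrac13\,\Omega_0\otimes h+3c^{|m|}\sum_xx\otimes S(x)^*h ,
\]
where $x$ runs through an orthonormal basis of $X(m)$. Then
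\[
u_m^*u_m=\tfrac19I+9c^{2|m|}\psi_m(I)\leq\tfrac16I .
\]
Put $u_0h=\Omega_0\otimes(I-\sum_{m\in M}u_m^*u_m)^{1/2}h$. The column $u$ formed by these seven operators is an isometry from $H$ into $K=(\mathfrak F\otimes H)^7$.

Let $n\neq0$ and $f\in\mathfrak F(n)$. Comparing degrees, we see that $u_m^*V(f)u_m=0$ unless $m=n$, and that $u_n^*V(f)u_n=c^{|n|}S(P_{X(n)}f)$ for $n\in M$. As $\psi_n=0$ for $n\notin M\cup\{0\}$, it follows that
\[
u^*\alpha_n(uau^*)u=\sum_f\big(u^*V(f)u\big)\,a\,\big(u^*V(f)u\big)^*=c^{2|n|}\psi_n(a)
\]
for all $a\in B(H)$. Thus $\alpha$, with $p=uu^*$, is a weak dilation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arv03} W. Arveson, \emph{Noncommutative Dynamics and E-Semigroups}, Springer, 2003.

\bibitem{Bhat96} B. V. R. Bhat, \emph{An index theory for quantum dynamical semigroups}, Trans. Amer. Math. Soc. 348 (1996), 561--583.

\bibitem{Bhat98} B. V. R. Bhat, \emph{A generalized intertwining lifting theorem}, Fields Inst. Commun. 20 (1998), 1--10.

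\bibitem{Evans} T. Evans, \emph{Embeddability and the word problem}, J. London Math. Soc. 28 (1953), 76--80.

\bibitem{FowlerSims} N. J. Fowler and A. Sims, \emph{Product systems over right-angled Artin semigroups}, Trans. Amer. Math. Soc. 354 (2002), 1487--1509.

\bibitem{FMS} H. Fu, C. A. Miller and W. Slofstra, \emph{The membership problem for constant-sized quantum correlations is undecidable}, arXiv:2101.11087.

\bibitem{Higman} G. Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A 262 (1961), 455--475.

\bibitem{NPA} M. Navascu\'es, S. Pironio and A. Ac\'{\i}n, \emph{A convergent hierarchy of semidefinite programs characterizing the set of quantum correlations}, New J. Phys. 10 (2008), 073013.

\bibitem{Thesis} O. M. Shalit, \emph{Product systems, subproduct systems and dilation theory of completely positive semigroups}, Ph.D. thesis, Technion, 2009, arXiv:1002.4920.

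\bibitem{SS11} O. M. Shalit and M. Skeide, \emph{Three commuting, unital, completely positive maps that have no minimal dilation}, Integral Equations Operator Theory 71 (2011), 55--63.

\bibitem{SS23} O. M. Shalit and M. Skeide, \emph{CP-semigroups and dilations, subproduct systems and superproduct systems: the multi-parameter case and beyond}, Dissertationes Math. 585 (2023), arXiv:2003.05166.

\bibitem{ShalitSolel} O. M. Shalit and B. Solel, \emph{Subproduct systems}, Doc. Math. 14 (2009), 801--868.

\bibitem{Slofstra} W. Slofstra, \emph{Tsirelson's problem and an embedding theorem for groups arising from non-local games}, J. Amer. Math. Soc. 33 (2020), 1--56.

\bibitem{Solel} B. Solel, \emph{Representations of product systems over semigroups and dilations of commuting CP maps}, J. Funct. Anal. 235 (2006), 593--618.

\bibitem{Tarski} A. Tarski, \emph{A Decision Method for Elementary Algebra and Geometry}, University of California Press, 1951.

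\end{thebibliography}

\end{document}
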